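\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\mainmatter

\title{A Short Proof of the Fibonacci Bound for Polytopes Representing Comparative Probability Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Fibonacci Bound}
\institute{}
\maketitle

\begin{abstract}
Maclagan \cite{DM} asked how many facets the polytope of a representable comparative probability order on $n$ atoms can have. Chevyrev, Searles and Slinko \cite{CSS} proved that the Fibonacci number $F_{n+1}$ is attained, by constructing a representable order with exactly $F_{n+1}$ flippable pairs, all of whose flips are representable. We give a short, self-contained proof of their theorem. For a slightly different order, the Fibonacci recurrence comes from merging two atoms, and every flip is represented by an explicit vector of utilities.
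\end{abstract}

\section{Introduction}

Fine and Gill \cite{FG} identified the representable comparative probability orders with regions of a hyperplane arrangement. Maclagan \cite{DM} showed that passing to a neighboring region amounts to a combinatorial operation, the flip, and asked how many facets a region can have. Conder, Searles and Slinko \cite{CoSS} found orders on $n$ atoms with $F_{n+1}$ flippable pairs, where $F_1=F_2=1$ and $F_{n+1}=F_n+F_{n-1}$. A flip may destroy representability, so this count alone does not give facets. The main theorem of Chevyrev, Searles and Slinko \cite[Theorem~3]{CSS} says that the count is attained by a representable order whose flips are all representable.

The order in \cite{CSS} has utilities $2,4,\ldots,2^{n-1}$ and one odd utility, taken from the Jacobsthal sequence $1,1,3,5,11,\ldots$ Its flippable pairs are counted by two coupled sequences, whose recurrences depend on the parity of $n$ and are derived from congruences modulo~$4$. The flips are shown to be representable by contradiction, using the theorem of Kraft, Pratt and Seidenberg~\cite{KPS}.

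We keep the form of this construction, and the observation from \cite{CSS} that the flippable pairs are those with utility difference~$1$, which we reprove. The other two steps are replaced. First, we take the \emph{next} Jacobsthal number as the odd utility. Merging the odd atom with one of the two heaviest even atoms then gives the same counting problem on $n-1$ or $n-2$ atoms, and this is the Fibonacci recurrence. Second, we show that a utility difference of $1$ always gives a facet: the orthogonal projection of an integer utility vector onto the corresponding hyperplane lies inside one. No criterion for representability is needed.

The counting step is closely related to known results on binary expansions with digits $-1,0,1$. The integers with the most expansions were studied by Ebeid and Hasan \cite{EH}. Monroe \cite{LM} counts expansions by their leading digit, as in effect we do, and identifies their numbers with Stern's sequence, whose Fibonacci maxima go back to Lucas \cite{EL}. Our proof does not rely on these results.

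Section 2 gives the definitions, and Section 3 contains the whole proof. Section 4, which is independent of it, shortens the derivation of the accompanying upper bound of \cite{CSS}. Section 5 mentions open questions.

\section{Preliminaries}

{\bf 2.1. Comparative Probability Orders.}
The elements of $[n]=\{1,\ldots,n\}$ are called atoms.

\begin{definition}
A {\em comparative probability order} on $n$ atoms is a linear order $\preceq$ on the subsets of $[n]$, with least element $\emptyset$, such that
\begin{equation}
\label{deF}
A\preceq B\ \Longleftrightarrow\ A\cup D\preceq B\cup D
\end{equation}
whenever $D$ is disjoint from $A\cup B$.
\end{definition}

Given a vector $\bu=(u_1,\ldots,u_n)$ of positive numbers, we call $u(A)=\sum_{i\in A}u_i$ the {\em utility} of $A$. If the $2^n$ utilities are distinct, sorting the subsets by utility gives a comparative probability order $\preceq_{\bu}$. Orders of this form are {\em representable}.

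Let $T=\{-1,0,1\}$ and $\chi(A,B)=\chi_B-\chi_A\in T^n$, where $\chi_A$ is the characteristic vector of $A$. Then $\bu\cdot\chi(A,B)=u(B)-u(A)$. So the utilities are distinct exactly when $\bu\cdot\by\ne0$ for all nonzero $\by\in T^n$, and the signs of these products determine $\preceq_{\bu}$. Each vector of $T^n$ equals $\chi(A,B)$ for exactly one pair $(A,B)$ of disjoint sets. The pairs that share this vector are the pairs $(A\cup D,B\cup D)$ with $D$ disjoint from $A\cup B$.
\medskip

{\bf 2.2. Flippable Pairs.}
The following notion is due to Maclagan \cite{DM}.

\begin{definition}
A pair $(A,B)$ of disjoint sets is {\em flippable} for $\preceq$ if $B\cup D$ is the immediate successor of $A\cup D$ for every $D\subseteq[n]\setminus(A\cup B)$.
\end{definition}

If $(A,B)$ is flippable and $A\neq\emptyset$, interchanging $A\cup D$ and $B\cup D$ for all these $D$ is called the {\em flip} over $(A,B)$. A flip of a representable order is {\em friendly} if the resulting order is again representable.
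\medskip

{\bf 2.3. Geometric Representation and Maclagan's Problem.}
The closure of the set of probability measures representing $\preceq_{\bu}$ is the $(n-1)$-dimensional polytope
\[
P(\bu)=\Big\{\bp\in\R^n \ \Big|\ \sum_i p_i=1,\ \ \bp\cdot\by\ge0\ \text{for all $\by\in T^n$ with $\bu\cdot\by>0$}\Big\}.
\]
Maclagan's problem concerns the largest number $M(n)$ of facets of such a polytope.

\section{The Lower Bound}

\begin{theorem}[\cite{CSS}]
\label{main}
For every $n\ge1$ there is a representable comparative probability order on $n$ atoms such that (a) it has exactly $F_{n+1}$ flippable pairs, and (b) each of its flips is friendly.
\end{theorem}

Define $q_1=1$ and $q_n=2^{n-1}-q_{n-1}$. By induction $q_n$ is odd, and $0<q_n<2^{n-1}$ for $n\ge2$. Applying the definition twice gives $q_n=2^{n-2}+q_{n-2}$ for $n\ge3$. We take
\[
\bu=(q_n,2,4,\ldots,2^{n-1}).
\]
The sets that omit atom $1$ have the even utilities $0,2,\ldots,2^n-2$, and those that contain it have the odd utilities $q_n,q_n+2,\ldots,q_n+2^n-2$. Hence the utilities are distinct, and they include every integer from $q_n$ to $2^n-1$.

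The first lemma, and the idea of adding the heaviest atom in its proof, come from \cite[Lemma~1]{CSS}.

\begin{lemma}
\label{gap}
A pair $(A,B)$ of disjoint sets is flippable for $\preceq_{\bu}$ if and only if $u(B)-u(A)=1$.
\end{lemma}

\begin{proof}
If the difference is $1$, then $u(A\cup D)$ and $u(B\cup D)$ are consecutive integers for every $D$ disjoint from $A\cup B$, so the pair is flippable.

Conversely, let $(A,B)$ be flippable; we may assume $n\ge2$. It suffices to find $D$ disjoint from $A\cup B$ with $q_n\le u(A\cup D)\le2^n-2$, since then $u(A\cup D)+1$ is a utility, necessarily that of $B\cup D$. One of $A,B$ omits atom $1$, and $A$ is the smaller set in the order, so $u(A)\le2^n-2$. If $u(A)\ge q_n$, take $D=\emptyset$. Otherwise $A$ precedes $\{1\}$, so its successor $B$ satisfies $u(A)<u(B)\le q_n<2^{n-1}$. Then neither set contains atom $n$, and $D=\{n\}$ works. \qed
\end{proof}

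\begin{lemma}
\label{count}
The equation
\begin{equation}
q_nx_1+2x_2+4x_3+\cdots+2^{n-1}x_n=1 \tag{$E_n$}
\end{equation}
has exactly $F_{n+1}$ solutions $\bx\in T^n$.
\end{lemma}

\begin{proof}
Equation $(E_1)$ has one solution, and $(E_2)$ has the two solutions $(1,0)$ and $(-1,1)$. Let $n\ge3$. By parity we need only consider vectors with $x_1=\pm1$. There are three cases.
\begin{enumerate}
\item[(i)] $x_n=-x_1$. Since $q_n-2^{n-1}=-q_{n-1}$, equation $(E_n)$ says exactly that $(-x_1,x_2,\ldots,x_{n-1})$ solves $(E_{n-1})$.
\item[(ii)] $x_n=0$ and $x_{n-1}=-x_1$. Since $q_n-2^{n-2}=q_{n-2}$, equation $(E_n)$ says exactly that $(x_1,\ldots,x_{n-2})$ solves $(E_{n-2})$.
\item[(iii)] Otherwise $x_1(x_{n-1}+2x_n)\ge0$. The left side of $(E_n)$, multiplied by $x_1$, is then at least $q_n-\sum_{i=2}^{n-2}2^{i-1}=q_{n-2}+2>1$, so there is no solution.
\end{enumerate}
By induction the number of solutions is $F_n+F_{n-1}=F_{n+1}$. \qed
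\end{proof}

The last lemma holds for any integer vector $\bu$ with distinct utilities. Up to scaling, its vector $\bz$ is the orthogonal projection of $\bu$ onto the hyperplane $\bx^\perp$.

\begin{lemma}
\label{proj}
Let $\bx\in T^n$ have $k$ nonzero coordinates and satisfy $\bu\cdot\bx=1$. Put $\bz=k\bu-\bx$. Then $\bz\cdot\bx=0$, and $\bz\cdot\by>0$ for every $\by\in T^n\setminus\{\bx\}$ with $\bu\cdot\by>0$.
\end{lemma}

\begin{proof}
We have $\bz\cdot\bx=k-k=0$. For $\by$ as stated,
\[
\bx\cdot\by\ \le\ k\ \le\ k\,(\bu\cdot\by).
\]
If both were equalities, $\by$ would agree with $\bx$ wherever $\bx$ is nonzero, and $\bu\cdot\by$ would be $1$. Then $\by-\bx$ would be a nonzero vector of $T^n$ orthogonal to $\bu$, which is impossible because the utilities are distinct. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{main} (a).}
By Lemma~\ref{gap}, the map $(A,B)\mapsto\chi(A,B)$ is a bijection from the flippable pairs of $\preceq_{\bu}$ to the solutions of $(E_n)$. By Lemma~\ref{count} there are $F_{n+1}$ of them. \qed
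\medskip

\noindent{\it Proof of Theorem~\ref{main} (b).}
Let $(A,B)$ be flippable with $A\ne\emptyset$. By Lemma~\ref{gap} we may apply Lemma~\ref{proj} to $\bx=\chi(A,B)$. For small $\varepsilon>0$, the vector $\bw=\bz-\varepsilon\bx$ satisfies $\bw\cdot\bx<0$, and $\bw\cdot\by>0$ for all other $\by\in T^n$ with $\bu\cdot\by>0$. These $\by$ include the standard basis vectors, since $\bx$ has a negative coordinate. So $\bw$ is positive, has distinct utilities, and defines an order that differs from $\preceq_{\bu}$ exactly on the pairs $(A\cup D,B\cup D)$. Thus $\bw$ represents the flipped order. \qed

\begin{corollary}
$M(n)\ge F_{n+1}$ for all $n\ge2$.
\end{corollary}

\begin{proof}
For each solution $\bx$ of $(E_n)$, the vector $\bz$ of Lemma~\ref{proj} is nonnegative and nonzero. Scaled to have sum $1$, it is a point of $P(\bu)$ at which $\bp\cdot\bx\ge0$ is the only defining inequality that holds with equality. So this inequality defines a facet, and different solutions define different facets. \qed
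\end{proof}

\begin{example}
For $n=4$ we have $\bu=(5,2,4,8)$. Written in terms of utilities, the five flippable pairs are
\[
2+5<8,\qquad 8<4+5,\qquad 4+5<2+8,\qquad 4<5,\qquad 5<2+4.
\]
In the first three, merging $8$ and $5$ into $8-5=3$ gives $2<3$, $3<4$ and $4<2+3$, the flippable pairs for $(3,2,4)$. In the last two, merging $5$ and $4$ into $5-4=1$ gives $0<1$ and $1<2$, the flippable pairs for $(1,2)$.
\end{example}

\section{The Upper Bound}

Let $H(t)=-t\log_2t-(1-t)\log_2(1-t)$, and let $\lambda\in(0,\frac12)$ satisfy $\lambda+H(\lambda)=1$, so that $2^{H(\lambda)}\approx1.7087$. In \cite[Section~4]{CSS} the number of flippable pairs is shown to be $O(2^{H(c)n})$ for every $c\in(\lambda,\frac12)$. The two counting observations made there give this more directly, and with $c=\lambda$.

\begin{proposition}
A comparative probability order on $n$ atoms has at most $2\cdot2^{H(\lambda)n}$ flippable pairs.
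\end{proposition}

\begin{proof}
A flippable pair $(A,B)$ is determined by $Z=[n]\setminus(A\cup B)$. Indeed, by (\ref{deF}), complementation within $A\cup B$ reverses the order of its subsets. It exchanges the adjacent sets $A$ and $B$, so these are the two middle subsets. The number of flippable pairs with $|Z|\le\lambda n$ is therefore at most
\[
\sum_{i\le\lambda n}\binom ni\le 2^{H(\lambda)n}\sum_{i\le\lambda n}\binom ni\lambda^i(1-\lambda)^{n-i}\le2^{H(\lambda)n}.
\]
Each remaining flippable pair gives $2^{|Z|}>2^{\lambda n}$ adjacent pairs $(A\cup D,B\cup D)$, and any one of these determines $(A,B)$. There are $2^n-1$ adjacent pairs in all, so fewer than $2^{(1-\lambda)n}=2^{H(\lambda)n}$ flippable pairs remain. \qed
\end{proof}

\section{Further Research}

Searles' conjecture \cite{CSS} asserts that $F_{n+1}$ is the largest possible number both of facets and of flippable pairs for a representable order. We do not settle it. Lemma~\ref{proj} points to a purely arithmetic special case: if $n$ positive integers have distinct subset sums, can $1$ be written as a combination of them with coefficients $-1,0,1$ in more than $F_{n+1}$ ways? A single such example would refute the conjecture.

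\end{document}
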